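\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\um}{\underline m}

\title[Harmonic steady states by adding a site]{Stationary states of the harmonic models by adding one site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the boundary driven harmonic chain with parameter $s=1/2$ and the associated heat conduction model. Carinci, Franceschini, Gabrielli, Giardin\`a and Tsagkarogiannis proved that their invariant measures are mixtures of products of geometric, respectively exponential, distributions, whose means are the order statistics of independent uniform variables. We give a short proof of this result. The net flow across a bond is rewritten as an additional site inserted in that bond, and merging this site with its left or right neighbour makes the contributions of consecutive bonds cancel. Stationarity follows without generating functions, duality or an auxiliary dynamics, and without solving the problem with one site. The argument is the same for the two models.
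\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A chain of interacting particles placed between two reservoirs of different densities settles in a state that carries a current. Such a stationary non equilibrium state usually has long range correlations. At the \emph{macroscopic} level its fluctuations are described by the Macroscopic Fluctuation Theory \cite{MFT}. At the \emph{microscopic} level explicit descriptions are rare. The classical example is the exclusion process, solved by the matrix product ansatz \cite{DEHP}.

The harmonic model and its continuous version, introduced in \cite{FGK} and studied in \cite{FG,FFG}, are further examples. They depend on a spin parameter $s>0$. For $s=1/2$, Carinci, Franceschini, Gabrielli, Giardin\`a and Tsagkarogiannis \cite{CFGGT} found that the stationary state of $N$ sites can be sampled as follows. Draw $N$ independent uniform points between the two reservoir densities, arrange them in increasing order, and use them as the means of independent geometric variables (exponential variables in the continuous model).

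Several proofs are known. In \cite{CFGGT} the master equation is converted into an identity for the joint generating function, which is verified by integrating out one mean at a time. In \cite{CFFGR} the mixture is recovered from the factorial moments of \cite{FG}, which come from duality and integrability. Giardin\`a, Redig and van Tol \cite{GRT}, following the treatment of the Kipnis--Marchioro--Presutti model in \cite{DFG}, intertwine the dynamics with a Markov process of the hidden means. They find the invariant law of that process for one site and extend it to the chain by a spatial Markov property. Van Tol \cite{vT} showed that the reduction to one site can be made directly on the generator, without duality. Finally, Frassek \cite{F} gave a matrix product form and checked its algebra by hypergeometric identities. The works \cite{CFFGR,GRT,vT,F} also cover other values of $s$, which we do not consider.

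In this paper we prove the two theorems of \cite{CFGGT} by a more elementary argument. Under a product of geometric distributions, each site acts on its neighbours as a reservoir. The difference between two reservoirs of means $m<m'$ is an integral, over $u\in[m,m']$, of terms involving one more geometric variable of mean $u$. We do not compute this integral. We regard the new variable as a \emph{new site}, whose mean is automatically in the right position among the others. The contribution of each bond then becomes a difference $J_x-J_{x+1}$ of two expectations in the chain with $N+1$ sites, and the sum over the bonds is zero. No transform or auxiliary process enters this verification, no integral over the means is evaluated, and the case $N=1$ needs no separate treatment.

Concerning the origin of the ingredients, the first step is a standard property of the geometric law, which is implicit in \cite{CFGGT} and is the basis of the decomposition in \cite{vT}. The tail formula \eqref{tail} is the coefficientwise form of a relation between a generating function and its antiderivative used in \cite{CFGGT}. Each is proved below in one line. Cancellation between consecutive bonds is the mechanism of the matrix product ansatz \cite{DEHP,F}. What is new, to our knowledge, is the interpretation by an additional site and the resulting identity \eqref{bond}. We also include the proofs of uniqueness, which are not spelled out in \cite{CFGGT}.

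\section{The discrete harmonic model with parameter $s=1/2$}

\subsection{The model}
Let $\Lambda_N=\{1,\dots,N\}$. A configuration $\eta\in\mathbb N_0^{\Lambda_N}$ lists the numbers of particles at the sites. The reservoirs are at $0$ and $N+1$ and have densities $0<\rho_A<\rho_B<\infty$. We set
\[
m_0:=\rho_A,\qquad m_{N+1}:=\rho_B,\qquad \beta(m):=\frac{m}{1+m}\,.
\]
For $x\in\Lambda_N$ let $\delta_x$ be the configuration with a single particle, placed at $x$, and put $\delta_0=\delta_{N+1}:=0$. The jumps from $x$ to a neighbour $y\in\{0,\dots,N+1\}$ are generated by
\begin{align*}
L_{x\to y}f(\eta)&=\sum_{k=1}^{\eta_x}\frac1k\big[f(\eta-k\delta_x+k\delta_y)-f(\eta)\big], && x\in\Lambda_N,\\
L_{x\to y}f(\eta)&=\sum_{k=1}^{\infty}\frac{\beta(m_x)^k}{k}\big[f(\eta+k\delta_y)-f(\eta)\big], && x\in\{0,N+1\}.
\end{align*}
The generator of the process is the sum over the $N+1$ bonds
\begin{equation}\label{gen}
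L_N:=\sum_{x=0}^N L_{x,x+1},\qquad L_{x,x+1}:=L_{x\to x+1}+L_{x+1\to x}\,.
\end{equation}
This is the model of \cite{CFGGT}, with $\beta_A=\beta(\rho_A)$ and $\beta_B=\beta(\rho_B)$.

\subsection{Invariant measure}
The geometric law of mean $m$ is $\mathcal G_m(k)=(1-\beta(m))\beta(m)^k$, $k\in\mathbb N_0$. For $\um=(m_1,\dots,m_N)$ we write $\mathcal G_{\um}(\eta)=\prod_{x=1}^N\mathcal G_{m_x}(\eta_x)$, and $\E_{\um}$ for the corresponding expectation. Let
\[
O_N:=\{\um:\ \rho_A\le m_1\le\dots\le m_N\le\rho_B\},\qquad |O_N|=\frac{(\rho_B-\rho_A)^N}{N!}\,.
\]

\begin{theorem}[{\cite[Theorem 2.1]{CFGGT}}]\label{thd}
For every $N\ge1$, the process with generator \eqref{gen} has a unique invariant probability measure, namely
\begin{equation}\label{mu}
\mu_N(\eta)=\frac1{|O_N|}\int_{O_N}d\um\ \mathcal G_{\um}(\eta)\,.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thd}}\label{secproof}

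We write $D_xf(\eta):=f(\eta+\delta_x)-f(\eta)$, so that $D_0=D_{N+1}=0$. For $x\in\Lambda_N$, let $\pi_x$ be the map that turns a configuration $\zeta$ on $N+1$ sites into a configuration on $N$ sites by merging $x$ and $x+1$:
\[
\pi_x\zeta:=(\zeta_1,\dots,\zeta_{x-1},\ \zeta_x+\zeta_{x+1},\ \zeta_{x+2},\dots,\zeta_{N+1})\,.
\]

\subsection{A single bond}

\begin{proposition}\label{prop}
Let $f$ be a function with bounded increments $D_xf$. Set $J_0=J_{N+1}:=0$ and $J_x:=\E_{\mu_{N+1}}\big[(D_xf)(\pi_x\zeta)\big]$ for $x\in\Lambda_N$. Then
\begin{equation}\label{bond}
\E_{\mu_N}\big[L_{x,x+1}f\big]=\frac{\rho_B-\rho_A}{N+1}\,\big(J_x-J_{x+1}\big),\qquad x=0,\dots,N.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\um\in O_N$. All the sums below converge absolutely and uniformly in $\um$, because a jump of size $k$ changes $f$ by $O(k)$ and $\beta(m_x)\le\beta(\rho_B)<1$.

\smallskip
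\emph{Step 1: each site acts as a reservoir.}
For $x\in\Lambda_N$ we have $\mathcal G_{\um}(\eta+k\delta_x)=\beta(m_x)^k\,\mathcal G_{\um}(\eta)$. Replacing $\eta$ by $\eta+k\delta_x$ in the sum over configurations therefore gives
\[
\E_{\um}\big[L_{x\to y}f\big]=\sum_{k\ge1}\frac{\beta(m_x)^k}{k}\,\E_{\um}\big[f(\eta+k\delta_y)-f(\eta+k\delta_x)\big].
\]
For $x\in\{0,N+1\}$ this formula holds by the definition of $L_{x\to y}$. Adding the two directions,
\begin{equation}\label{step1}
\E_{\um}\big[L_{x,x+1}f\big]=\sum_{k\ge1}\frac{\beta(m_{x+1})^k-\beta(m_x)^k}{k}\,\E_{\um}\big[f(\eta+k\delta_x)-f(\eta+k\delta_{x+1})\big].
\end{equation}

\smallskip
\emph{Step 2: one more geometric variable.}
For $j\in\mathbb N_0$,
\begin{equation}\label{tail}
\sum_{k>j}\frac{\beta(m)^k}{k}=\int_0^m du\ \mathcal G_u(j)\,,
\end{equation}
since both sides vanish at $m=0$ and, as $\beta'=(1-\beta)^2$, both have derivative $(1-\beta)\beta^j$. In \eqref{step1} write $f(\eta+k\delta_y)=f(\eta)+\sum_{j=0}^{k-1}D_yf(\eta+j\delta_y)$ for $y=x,x+1$, and sum over $k$ first. By \eqref{tail},
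\begin{equation}\label{step2}
\E_{\um}\big[L_{x,x+1}f\big]=\int_{m_x}^{m_{x+1}}\!du\,\sum_{j\ge0}\mathcal G_u(j)\,\E_{\um}\big[D_xf(\eta+j\delta_x)-D_{x+1}f(\eta+j\delta_{x+1})\big].
\end{equation}

\smallskip
\emph{Step 3: the new variable is a new site.}
Integrate \eqref{step2} over $\um\in O_N$ and set
\[
\um':=(m_1,\dots,m_x,u,m_{x+1},\dots,m_N),\qquad \zeta:=(\eta_1,\dots,\eta_x,j,\eta_{x+1},\dots,\eta_N).
\]
Then $\um'$ runs over $O_{N+1}$, and the weight of $\zeta$ is $\mathcal G_u(j)\mathcal G_{\um}(\eta)=\mathcal G_{\um'}(\zeta)$. Moreover $\eta+j\delta_x=\pi_x\zeta$ if $x\ge1$, and $\eta+j\delta_{x+1}=\pi_{x+1}\zeta$ if $x\le N-1$. In the two excluded cases the corresponding term of \eqref{step2} is zero. Hence
\[
|O_N|\ \E_{\mu_N}\big[L_{x,x+1}f\big]=|O_{N+1}|\,\big(J_x-J_{x+1}\big),
\]
which is \eqref{bond}.
\end{proof}

\subsection{The whole chain}\label{whole}
Summing \eqref{bond} over $x=0,\dots,N$ we obtain
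\[
\E_{\mu_N}[L_Nf]=\frac{\rho_B-\rho_A}{N+1}\,(J_0-J_{N+1})=0\,.
\]
When $f$ is the indicator of a configuration, this is the stationarity condition $\mu_NL_N=0$.

The rest is standard. The chain is irreducible, since every configuration communicates with the empty one by moves of single particles. It does not explode: particles enter in finite batches at a constant finite rate, so in a bounded time interval the chain visits only a finite set. For an irreducible non explosive chain, a probability measure solving $\mu L_N=0$ is invariant and is the only invariant probability measure \cite[Section 3.5]{N}. This proves Theorem \ref{thd}. \qed

\section{Integrable heat conduction model with parameter $s=1/2$}

\subsection{The model}
A configuration is now a vector of energies $z\in\mathbb R_+^{\Lambda_N}$, and the reservoirs have temperatures $0<T_A<T_B<\infty$. We set $m_0:=T_A$ and $m_{N+1}:=T_B$. The generator $L_N$ has the form \eqref{gen}, where for Lipschitz $f$
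\begin{align*}
L_{x\to y}f(z)&=\int_0^{z_x}\frac{d\alpha}{\alpha}\big[f(z-\alpha\delta_x+\alpha\delta_y)-f(z)\big], && x\in\Lambda_N,\\
L_{x\to y}f(z)&=\int_0^\infty\frac{d\alpha}{\alpha}\,e^{-\alpha/m_x}\big[f(z+\alpha\delta_y)-f(z)\big], && x\in\{0,N+1\}.
\end{align*}

\subsection{Invariant measure}
As in \cite{CFGGT}, invariance is expressed through the generator. We call a probability measure $\nu$ invariant if $\int L_Nf\,d\nu=0$ for all bounded Lipschitz $f$. Remark \ref{dyn} shows that this agrees with invariance under the time evolution.

Let $\mathcal E_m(w)=m^{-1}e^{-w/m}$, $w\ge0$, and $\mathcal E_{\um}(z)=\prod_{x=1}^N\mathcal E_{m_x}(z_x)$. The set $O_N$ is defined as before, with endpoints $T_A$ and $T_B$.

\begin{theorem}[{\cite[Theorem 4.1]{CFGGT}}]\label{thc}
For every $N\ge1$, the heat conduction model has a unique invariant probability measure, whose density is
\begin{equation}\label{nu}
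\nu_N(z)=\frac1{|O_N|}\int_{O_N}d\um\ \mathcal E_{\um}(z)\,.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thc}}

\subsection{Stationarity}
We repeat the three steps of Proposition \ref{prop}, with $\E_{\um}$ now denoting expectation under $\mathcal E_{\um}$. Let $f$ be Lipschitz. For $x\in\Lambda_N$ let $D_xf$ be the partial derivative in $z_x$ where it exists and zero elsewhere, and put $D_0=D_{N+1}=0$. The integrals below converge absolutely, because a jump of size $\alpha$ changes $f$ by $O(\alpha)$ and $e^{-\alpha/m_x}\le e^{-\alpha/T_B}$.

Since $\mathcal E_{\um}(z+\alpha\delta_x)=e^{-\alpha/m_x}\mathcal E_{\um}(z)$ for $x\in\Lambda_N$, Step 1 gives
\begin{equation}\label{step1c}
\E_{\um}\big[L_{x,x+1}f\big]=\int_0^\infty\! d\alpha\,\frac{e^{-\alpha/m_{x+1}}-e^{-\alpha/m_x}}{\alpha}\,\E_{\um}\big[f(z+\alpha\delta_x)-f(z+\alpha\delta_{x+1})\big].
\end{equation}
The tail formula is now the change of variable $\alpha=mw/u$:
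\[
\int_w^\infty\frac{d\alpha}{\alpha}\,e^{-\alpha/m}=\int_0^m du\ \mathcal E_u(w)\,,\qquad w>0.
\]
Writing $f(z+\alpha\delta_y)=f(z)+\int_0^\alpha dw\,D_yf(z+w\delta_y)$ and integrating over $\alpha$ first, we find that \eqref{step1c} equals
\[
\int_{m_x}^{m_{x+1}}\!du\int_0^\infty\! dw\ \mathcal E_u(w)\,\E_{\um}\big[D_xf(z+w\delta_x)-D_{x+1}f(z+w\delta_{x+1})\big].
\]
Step 3 is unchanged, with $w$ in place of $j$. Thus \eqref{bond} holds with $\nu_N,\nu_{N+1},T_A,T_B$ in place of $\mu_N,\mu_{N+1},\rho_A,\rho_B$. Summing over the bonds gives $\E_{\nu_N}[L_Nf]=0$.

\subsection{Uniqueness}
We reduce uniqueness to the discrete case by the known Poisson relation between the two models (see \cite{GRT}), whose proof we recall. Let $Q$ be the generator of the discrete model with $\rho_A=T_A$ and $\rho_B=T_B$. For bounded $f$ on $\mathbb N_0^{\Lambda_N}$, let $Kf(z)$ be the expectation of $f(\eta)$ when the $\eta_x$ are independent Poisson variables of means $z_x$. The function $Kf$ is bounded and Lipschitz.

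Moving a fraction $r$ of the energy $z_x$ amounts to moving each of the $\eta_x$ particles independently with probability $r$. Adding an energy $\alpha$ amounts to adding a Poisson number of particles of mean $\alpha$. Since, for $1\le k\le n$,
\[
\int_0^1\frac{dr}{r}\binom nk r^k(1-r)^{n-k}=\frac1k\,,\qquad
\int_0^\infty\frac{d\alpha}{\alpha}\,e^{-\alpha/T}\,\frac{e^{-\alpha}\alpha^k}{k!}=\frac{\beta(T)^k}{k}\,,
\]
we get $L_NKf=KQf$.

Let $\nu$ be invariant. Take for $f$ the indicator of a configuration, so that $Qf$ is bounded. Then $\nu KQf=\int L_NKf\,d\nu=0$, and hence $\nu K=\mu_N$ by Section \ref{whole}. Finally, $\nu K$ determines $\nu$, because its generating function at $\underline\lambda\in(0,1)^N$ is the Laplace transform of $\nu$ at $(1-\lambda_1,\dots,1-\lambda_N)$. This proves Theorem \ref{thc}. \qed

\begin{remark}\label{dyn}
Let $\gamma_t$ be the law at time $t$ of any process with generator $L_N$, in the sense that Dynkin's formula holds for the functions $Kf$ with $f$ the indicator of a configuration. Then $\gamma_tK$ solves the forward equation of $Q$. It therefore dominates the minimal solution, which is the law of the discrete chain started from $\gamma_0K$ \cite[Section 2.8]{N}. Both have mass one, so they coincide. Consequently $\gamma_t$ is constant in time if and only if $\gamma_0K=\mu_N$, that is, if and only if $\gamma_0=\nu_N$.
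\end{remark}

\section{Some applications}

We end with three immediate consequences of the argument, stated for the discrete model.

First, at equilibrium, $\rho_A=\rho_B=\rho$, formula \eqref{mu} is to be read as the product of geometric laws of mean $\rho$. Its stationarity is already contained in \eqref{step1}, whose right hand side vanishes when $m_x=m_{x+1}$. The same holds for \eqref{nu}, by \eqref{step1c}.

Second, take $f(\eta)=\eta_y$ in \eqref{bond}. Then $J_y=1$ and all the other $J_x$ vanish. Hence the mean current from right to left across each bond is $(\rho_B-\rho_A)/(N+1)$. The constant in Fick's law thus appears as the ratio of volumes $|O_{N+1}|/|O_N|$.

Third, the identity shows where the homogeneity of the chain is used. If the bond $(x,x+1)$ is given a weight $c_x>0$, then
\[
\E_{\mu_N}\Big[\sum_{x=0}^Nc_xL_{x,x+1}f\Big]=\frac{\rho_B-\rho_A}{N+1}\sum_{x=1}^N(c_x-c_{x-1})J_x\,.
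\]
For $f$ the indicator of $\{\eta_y\ge1\}$ we have $J_y>0$ and $J_x=0$ for $x\ne y$. Out of equilibrium, $\mu_N$ is therefore stationary for the weighted chain if and only if all the weights are equal.

\end{document}
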